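\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbp}{\mathbb P}
\newcommand{\bbh}{\mathbb H}
\newcommand{\bbv}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Singular Fibers and Logarithmic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Tan and Zuo proved that a semi-stable fibration over $\bbp^1$ on a
surface of general type has $s\geq 7$ singular fibers. We deduce this
from the Chern classes of one extension of line bundles, which give
$P^2\leq (s-6)\,P\cdot F$. Here $F$ is a fiber and $P$ is the
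pull-back of the canonical class of the minimal model. We also prove
their bounds for fibers of arbitrary dimension, without using
degenerations of Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and projective. A fibration of a smooth
variety over $\bbp^1$ is \emph{semi-stable} if its fibers are
connected reduced divisors with normal crossings. An old question asks
how small the number $s$ of singular fibers can be. For a nontrivial
semi-stable fibration $f:S\to\bbp^1$ of curves of genus $g$, the bound
$s\geq4$ for $g\geq 1$ is due to Beauville \cite{Bea}, and the bound
$s\geq5$ for $g\geq2$ to Tan \cite{Tan}. Tan, Tu and Zamora \cite{TTZ}
obtained $s\geq6$ when $\kappa(S)\geq0$. The conjectured bound
$s\geq7$ for surfaces of general type is the main theorem of Lu, Tan
and Zuo \cite[Theorem 1.1]{LTZ}. The aim of this note is to give a
short proof of it, in the following quantitative form.

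\begin{theorem}\label{thm-main}
Let $f:S\to\bbp^1$ be a semi-stable fibration with $s$ singular fibers
on a surface of general type. Let $F$ be a fiber, and let $P$ be the
pull-back to $S$ of the canonical divisor of the minimal model. Then
\begin{equation}\label{eq-main}
P^2\leq (s-6)\,P\cdot F.
\end{equation}
In particular, $s\geq7$.
\end{theorem}

There are two proofs of $s\geq 7$ in \cite{LTZ}. The first combines
M\"oller's characterization of Teichm\"uller curves, the estimates and
low genus results of \cite{TTZ}, and an inequality derived in
\cite{Tan} from Miyaoka's. The second quotes the Arakelov inequality
of Viehweg and Zuo for pluricanonical direct images \cite{VZ06,MVZ}.
That inequality is proved by extending the Hodge bundles of a cyclic
cover across its singular fibers and applying Simpson's theory on
non-compact curves \cite{Sim90}; the recent treatments
\cite{LYZ,HLZ,Pfa} follow the same route. By studying its equality
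case, Hu, L\"u and Zuo \cite{HLZ} have shown that $s\geq7$ holds also
when $\kappa(S)=1$ and $g\geq 2$.

Our proof consists in applying Miyaoka's inequality $c_1^2\leq 3c_2$
to a subsheaf of the logarithmic cotangent bundle determined by the
minimal model. There are no cases to distinguish. We include the proof
of Miyaoka's inequality, so that the only input beyond the basic
theory of surfaces is Bogomolov's lemma on logarithmic one-forms.

A separate argument gives the higher dimensional result
\cite[Theorem 1.4]{LTZ}.

\begin{theorem}\label{thm-high}
Let $f:X\to\bbp^1$ be a semi-stable fibration of relative dimension
$m\geq1$ with $s$ singular fibers, and let $F$ be a smooth fiber. Then
$\kappa(X)\leq\kappa(F)+1$, and the following hold.
\begin{enumerate}
\item If $\kappa(X)\geq0$, then $s\geq\frac4m+2$.
\item If $\kappa(F)\geq 0$ and $\kappa(X)=\kappa(F)+1$, then
$s>\frac4m+2$.
\end{enumerate}
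\end{theorem}

In \cite{LTZ} the family is non-isotrivial and $\omega_F$ is
semiample, so that $\kappa(F)\geq0$; we use neither assumption. We
prove the required Arakelov inequality instead of quoting it. The
proof uses Hodge theory only on compact manifolds, and needs neither
semi-stable reduction nor the semistability of Higgs bundles. The
separate descriptions in \cite{LTZ} of surfaces with $s=6$ and
$\kappa(S)=0$ or $1$ are not treated here.

Section \ref{sec-2} contains the proof of Theorem \ref{thm-main}, and
Section \ref{sec-3} that of Theorem \ref{thm-high}. The two sections
are independent.

\section{Subsheaves of the logarithmic cotangent bundle}\label{sec-2}

Vojta's canonical class inequality \cite{Voj} amounts to
$c_1^2\leq3c_2$ for the whole logarithmic cotangent bundle of a
semi-stable fibration. We first shrink this bundle along the
exceptional curves of $S$. The idea of passing to subsheaves with nef
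determinant comes from Miyaoka \cite{Miy77,Miy84}.

\subsection{Preliminaries}
Bogomolov's lemma \cite[Corollary 6.9]{EV} says that if $D$ is a
simple normal crossing divisor on a smooth surface $Y$, then no
invertible subsheaf of $\Omega^1_Y(\log D)$ is big. The following
consequence and its proof are due to Miyaoka, and to Sakai in the
logarithmic setting \cite{Miy77,Sak,Miy84}.

\begin{lemma}\label{lem-miyaoka}
Let $D$ be a normal crossing divisor on a smooth surface $S$, and let
$\cE\subseteq\Omega^1_S(\log D)$ be locally free of rank two. If
$H=c_1(\cE)$ is nef and $H^2>0$, then $H^2\leq3c_2(\cE)$.
\end{lemma}

\begin{proof}
Put $c=c_2(\cE)$ and suppose that $H^2>3c$. By Riemann--Roch,
\[
\chi\big(\Sym^{3n}\cE\otimes\cO_S(-nH)\big)
=\tfrac32(H^2-3c)\,n^3+O(n^2),
\]
so this sheaf has $h^0>0$ or $h^2>0$ for $n\gg0$. By Serre duality and
$\cE^\vee\cong\cE(-H)$, there is a non-zero map
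$\cO_S(N)\to\Sym^{3n}\cE$ with $N=nH$ or $N=2nH-K_S$. Either way
$N\cdot H\geq nH^2$, as $n$ is large.

At the generic point this map is a binary form of degree $3n$. Choose
a generically finite morphism $\pi:Y\to S$ from a smooth surface, of
degree $d$ say, such that the form splits into linear factors over
$\mathbb C(Y)$ and $D_Y=\pi^{-1}(D)_{\rm red}$ has simple normal
crossings. The factors span saturated invertible subsheaves
$\cO_Y(M_i)\subset\pi^*\cE$, $1\leq i\leq 3n$. Outside a finite set
they are subbundles, and so is their product in $\Sym^{3n}\pi^*\cE$.
Hence $\cO_Y(\pi^*N)$ injects into $\cO_Y(\sum M_i)$. As $\pi^*H$ is
nef, one of the $M_i$, call it $M$, satisfies
\[
M\cdot\pi^*H\geq \tfrac13\,dH^2>0.
\]
The corresponding section of $\pi^*\cE(-M)$ has isolated zeros, so
\[
0\leq c_2\big(\pi^*\cE(-M)\big)=dc-M\cdot\pi^*H+M^2 .
\]
Thus $M^2\geq d(\frac13H^2-c)>0$. Together with $M\cdot\pi^*H>0$, this
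shows that $M$ is big. Since
$\cO_Y(M)\subset\pi^*\cE\subseteq\Omega^1_Y(\log D_Y)$, we have
contradicted Bogomolov's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $\Delta\subset\bbp^1$ be the set of singular values of $f$, and
let $D=f^*\Delta\sim sF$. Along $D$ the map $f$ is locally $t=x$ or
$t=xy$, so $dt/t$ is a nowhere vanishing local section of
$\Omega^1_S(\log D)$. Therefore
$f^*\Omega^1_{\bbp^1}(\log\Delta)\cong\cO_S((s-2)F)$ is a subbundle of
$\Omega^1_S(\log D)$. Computing the quotient from determinants, we get
\[
0\lra\cO_S\big((s-2)F\big)\lra\Omega^1_S(\log D)
\lra\cO_S(K_S+2F)\lra0 .
\]
Since $K_S-P$ is effective, the quotient contains $\cO_S(P+2F)$. The
preimage $\cE\subseteq\Omega^1_S(\log D)$ of this subsheaf is an
extension
\[
0\lra\cO_S\big((s-2)F\big)\lra\cE\lra\cO_S(P+2F)\lra0 .
\]
So $\cE$ is locally free, with
\[
c_1(\cE)=P+sF,\qquad c_2(\cE)=(s-2)\,P\cdot F .
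\]
The divisors $P$ and $F$ are nef and $P^2>0$, so
Lemma \ref{lem-miyaoka} applies and gives
\[
P^2+2s\,P\cdot F\leq3(s-2)\,P\cdot F .
\]
This is \eqref{eq-main}. As $P^2>0$ and $P\cdot F\geq0$, it forces
$s\geq7$. \qed

\begin{remark}
If $F$ has genus $g$, then $P\cdot F\leq K_S\cdot F=2g-2$. So
\eqref{eq-main} refines the bound $P^2\leq2(s-6)(g-1)$ found at the
end of \cite{LTZ}.
\end{remark}

\section{Koszul complexes and the Arakelov inequality}\label{sec-3}

Theorem \ref{thm-high} will follow from the next statement, which is
the Arakelov inequality of \cite{VZ06,MVZ} over $\bbp^1$. We write
$\omega_f=\omega_X\otimes f^*\cO_{\bbp^1}(2)$.

\begin{proposition}\label{prop-arakelov}
Let $f:X\to\bbp^1$ be a semi-stable fibration of relative dimension
$m$, smooth outside a set $\Delta$ of $r\geq2$ points. If
$\omega_f^{k}\otimes f^*\cO_{\bbp^1}(-\ell)$ has a non-zero section,
where $k\geq1$, then $\ell/k\leq m(r-2)/2$.
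\end{proposition}

Following Viehweg and Zuo \cite{VZ01}, we extract a root of the
section. We then turn the root into a single cohomology class, with
coefficients in the $m$-th symmetric power of the uniformizing local
system of a compact curve. If the inequality failed, this class would
vanish on one smooth fiber and not on another, which is topologically
impossible. The same symmetric power is known to describe the case of
equality \cite{VZ06,HLZ}, and Koszul complexes of one-forms are used
together with cyclic covers by Popa and Schnell \cite{PS}.

We need Deligne's Hodge decomposition with coefficients
\cite[\S2]{Zuc}; see also \cite[\S2]{Sim92}.

\begin{theorem}\label{thm-deligne}
Let $\bbv$ be a polarized complex variation of Hodge structure on a
compact K\"ahler manifold $Z$, with Hodge bundles $E^p$ and Higgs
field $\theta:E^p\to E^{p-1}\otimes\Omega^1_Z$. There is a
decomposition
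\[
H^n(Z,\bbv)\cong\bigoplus_p\bbh^n\big(Z,\
E^p\xrightarrow{\theta}E^{p-1}\otimes\Omega^1_Z
\xrightarrow{\theta}E^{p-2}\otimes\Omega^2_Z\to\cdots\big),
\]
compatible with restriction to compact complex submanifolds.
\end{theorem}

For a map from a line bundle $A$ to a vector bundle $W$, exterior
multiplication defines a Koszul complex
\[
\cK(A,W)=\big[A^m\to A^{m-1}\otimes W\to\cdots\to
A\otimes\Lambda^{m-1}W\to\Lambda^mW\big]
\]
in degrees $0,\dots,m$. If $A$ is a subbundle and $W$ has rank $m+1$,
the projection $\cK(A,W)\to\det(W/A)[-m]$ is a quasi-isomorphism.

Let $h:Y\to C$ be a surjective morphism from a smooth variety of
dimension $m+1$ to a smooth curve, and put
$\cK_h=\cK(h^*\omega_C,\Omega^1_Y)$. For a line bundle $M$ on $C$ and
a regular value $b$ of $h$, the restriction of $m$-forms to the fiber
$Y_b$ induces a map
\[
\rho_b:\bbh^m(Y,\cK_h\otimes h^*M)\lra
H^0(Y_b,\omega_{Y_b})\otimes M|_b .
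\]

\begin{lemma}\label{lem-vanishing}
If $g(C)\geq2$ and $\deg M<-m(g(C)-1)$, then $\rho_b=0$.
\end{lemma}

\begin{proof}
Choose a regular value $c\neq b$, and $n\geq1$ such that $M'=M(nc)$
has degree $-m(g(C)-1)$. The uniformization of $C$, with the Fuchsian
group lifted to $SL_2(\mathbb R)$, gives a polarized variation
$\mathbb U$ of rank two and weight one. Its Higgs field is an
isomorphism $\vartheta\to\vartheta^{-1}\otimes\omega_C$, where
$\vartheta$ is a theta characteristic. The line bundle
$M'\otimes\vartheta^m$ has degree zero, so it comes from a unitary
local system $\mathbb L$. The variation
$\bbv=\mathbb L\otimes\Sym^m\mathbb U$ then has Hodge bundles
$E^p\cong M'\otimes\omega_C^p$ for $0\leq p\leq m$, with the
tautological Higgs field. Thus $\bbh^m(Y,\cK_h\otimes h^*M')$ is the
summand $p=m$ of $H^m(Y,h^*\bbv)$ in Theorem \ref{thm-deligne}.

Let $\alpha\in\bbh^m(Y,\cK_h\otimes h^*M)$, and let
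$\alpha'\in H^m(Y,h^*\bbv)$ be its image under $M\to M'$. This map of
line bundles vanishes at $c$, so $\alpha'|_{Y_c}=0$. Join $c$ to $b$
by an arc of regular values. By Ehresmann's theorem, the preimage of
the arc deformation retracts onto each of $Y_c$ and $Y_b$. Hence
$\alpha'|_{Y_b}=0$ as well. On $Y_b$ the Higgs field of $h^*\bbv$ is
zero, and $M=M'$ near $b$, so $\rho_b(\alpha)$ is one of the
components of $\alpha'|_{Y_b}$. Therefore $\rho_b(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-arakelov}]
Put $D=f^*\Delta$. Along $D$ we have locally $t=x_1\cdots x_j$ and
$dt/t=\sum dx_i/x_i$. So $A=f^*\Omega^1_{\bbp^1}(\log\Delta)$ is a
subbundle of $W=\Omega^1_X(\log D)$, and $\det(W/A)=\omega_f$. It
follows that
\begin{equation}\label{eq-unit}
\bbh^m\big(X,\cK(A,W)\otimes\omega_f^{-1}\big)=H^0(X,\cO_X).
\end{equation}

Let $\varphi:C\to\bbp^1$ be any cover by a smooth curve with
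$g(C)\geq2$, of degree $d$ divisible by $k$. Put
$T=\varphi^{-1}(\Delta)_{\rm red}$, and choose a line bundle $L$ on
$C$ with $L^k\cong\varphi^*\cO_{\bbp^1}(\ell)$. Pull the given section
back to $X\times_{\bbp^1}C$, extract its $k$-th root, and resolve an
irreducible component of the resulting cover. We obtain a smooth
variety $Y$, a generically finite morphism $\pi:Y\to X$, a morphism
$h:Y\to C$ with $f\pi=\varphi h$, and a non-zero section
\[
\tau\in H^0(Y,\pi^*\omega_f\otimes h^*L^{-1}).
\]

A logarithmic derivative has at most simple poles. Hence pull-back of
forms gives compatible maps $\pi^*A\to h^*(\omega_C(T))$ and
$\pi^*W\to\Omega^1_Y(h^*T)$. Together with multiplication by $\tau$,
they define a morphism of complexes
\[
\pi^*\big(\cK(A,W)\otimes\omega_f^{-1}\big)\lra\cK_h\otimes h^*M,
\qquad M=L^{-1}(mT).
\]
Let $\alpha\in\bbh^m(Y,\cK_h\otimes h^*M)$ be the image of the class
$1$ in \eqref{eq-unit}, and let $b\in C$ be general. The pull-back to
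$Y_b$ of a local section of $\Lambda^mW$ depends only on its image in
$\omega_f$. So $\rho_b(\alpha)$ is the image of $\tau|_{Y_b}$ under
$\pi^*\omega_{X_{\varphi(b)}}\to\omega_{Y_b}$. It is non-zero, because
$Y_b\to X_{\varphi(b)}$ is generically finite.
Lemma \ref{lem-vanishing} now gives $\deg M\geq-m(g(C)-1)$, that is,
\begin{equation}\label{eq-cover}
\frac{\ell}{k}\leq m\cdot\frac{g(C)-1+\deg T}{d}.
\end{equation}

It remains to choose $C$. Write
$\Delta=\{t_1,\dots,t_{r-1},\infty\}$, and let $e$ be a positive
multiple of $k$. The smooth model $C_0$ of $y^e=\prod(t-t_i)$ is
unramified outside $\Delta$ and has at most $2r$ points over $\Delta$.
By Hurwitz's formula, $2g(C_0)-2\leq e(r-2)$. To ensure $g(C)\geq2$,
take for $C$ a double cover of $C_0$ branched at six points. Then
\[
d=2e,\qquad g(C)-1\leq e(r-2)+3,\qquad \deg T\leq4r .
\]
Letting $e\to\infty$ in \eqref{eq-cover} proves the proposition.
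\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
We count pluricanonical forms, much as in \cite[\S3]{LTZ}. Put
$r=\max\{s,2\}$ and $\lambda=m(r-2)/2-2$. A non-zero section of
$\omega_X^k$ vanishing to order $j\geq0$ along $F$ is a section of
$\omega_f^k\otimes f^*\cO_{\bbp^1}(-2k-j)$. So $j\leq\lambda k$ by
Proposition \ref{prop-arakelov}.

There is nothing to prove if $\kappa(X)=-\infty$. Otherwise such a
section exists for some $k\geq 1$, and so $\lambda\geq0$. Then $r>2$,
hence $r=s$, and (1) follows. Now filter $H^0(X,\omega_X^k)$ by the
order of vanishing along $F$. Each graded piece embeds in
$H^0(F,\omega_F^k)$, so
\[
h^0(X,\omega_X^k)\leq(\lambda k+1)\,h^0(F,\omega_F^k)
\qquad\text{for all }k\geq1 .
\]
This gives $\kappa(X)\leq\kappa(F)+1$. If $\lambda=0$, it gives
$\kappa(X)\leq\kappa(F)$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beauville, \emph{Le nombre minimum de fibres
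singuli\`eres d'une courbe stable sur $\bbp^1$}, Ast\'erisque
\textbf{86} (1981), 97--108.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing
theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{HLZ} T. Hu, X. L\"u and K. Zuo, \emph{Maximal destabilization
of direct image sheaves, Arakelov equality and Kobayashi geodesics},
arXiv:2611.39609.

\bibitem{LTZ} X. Lu, S.-L. Tan and K. Zuo, \emph{Singular fibers and
Kodaira dimensions}, Math. Ann. \textbf{370} (2018), 1717--1728.
Numbering as in arXiv:1610.07756.

\bibitem{LYZ} X. Lu, J. Yang and K. Zuo, \emph{Strict Arakelov
inequality for a family of varieties of general type},
arXiv:2104.08756.

\bibitem{Miy77} Y. Miyaoka, \emph{On the Chern numbers of surfaces of
general type}, Invent. Math. \textbf{42} (1977), 225--237.

\bibitem{Miy84} Y. Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann.
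\textbf{268} (1984), 159--171.

\bibitem{MVZ} M. M\"oller, E. Viehweg and K. Zuo, \emph{Special
families of curves, of abelian varieties, and of certain minimal
manifolds over curves}, in: Global aspects of complex geometry,
Springer, 2006, 417--450.

\bibitem{Pfa} C. Pfammatter, \emph{Arakelov inequalities over
higher-dimensional bases and the Kodaira--Spencer map},
arXiv:2612.23865.

\bibitem{PS} M. Popa and C. Schnell, \emph{Kodaira dimension and zeros
of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014),
1109--1120.

\bibitem{Sak} F. Sakai, \emph{Semi-stable curves on algebraic surfaces
and logarithmic pluricanonical maps}, Math. Ann. \textbf{254} (1980),
89--120.

\bibitem{Sim90} C. Simpson, \emph{Harmonic bundles on noncompact
curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{Sim92} C. Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

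\bibitem{Tan} S.-L. Tan, \emph{The minimal number of singular fibers
of a semistable curve over $\bbp^1$}, J. Algebraic Geom. \textbf{4}
(1995), 591--596.

\bibitem{TTZ} S.-L. Tan, Y. Tu and A. G. Zamora, \emph{On complex
surfaces with 5 or 6 semistable singular fibers over $\bbp^1$},
Math. Z. \textbf{249} (2005), 427--438.

\bibitem{VZ01} E. Viehweg and K. Zuo, \emph{On the isotriviality of
families of projective manifolds over curves}, J. Algebraic Geom.
\textbf{10} (2001), 781--799.

\bibitem{VZ06} E. Viehweg and K. Zuo, \emph{Numerical bounds for
semi-stable families of curves or of certain higher-dimensional
manifolds}, J. Algebraic Geom. \textbf{15} (2006), 771--791.

\bibitem{Voj} P. Vojta, \emph{Diophantine inequalities and Arakelov
theory}, appendix to S. Lang, Introduction to Arakelov theory,
Springer, 1988.

\bibitem{Zuc} S. Zucker, \emph{Hodge theory with degenerating
coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of
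Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
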